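# A GLOBALLY CONVERGENT MODAL SERIES FOR THE GENESIO CHAOTIC SYSTEM

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

*The modal series reduces a nonlinear system to a sequence of linear time-invariant ordinary differential equations (ODEs). For the Genesio system we prove that this series converges only on a set of times of finite measure, for every nonzero initial state. We then remove the obstruction. After one logistic variable is adjoined, the modal series of any polynomial or entire system with an equilibrium at the origin converges for all time along bounded trajectories, with an explicit error bound. No stability, non-resonance or smallness condition is needed. An accelerated recursion reaches accuracy δ on [0,T] with O(T + log(1/δ)) linear ODEs and has a rigorous stopping test. The linear dependence on T cannot be improved in general by any recursion with quadratic forcing.*

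## KEYWORDS

*Modal series, Genesio system, Carleman linearization, Global convergence*

## 1. INTRODUCTION

Nonlinear ODEs seldom have closed-form solutions, and a common substitute is a series whose terms solve linear problems. For chaotic systems the difficulty is to keep such a series valid over long times. Variational iteration [1] and the homotopy analysis method [2] are two such approaches. A third is the modal series [3], which expands the solution in the fundamental and interacting modes of an equilibrium. Its partial sums coincide with the truncations of Carleman linearization (see [4, Lemma 23] for quadratic systems), and the strongest convergence results are stated in that language.

Each of these results has a restriction. The general bounds of Forets and Pouly [5], Amini et al. [6], and Boreale and Collodi [7] hold up to a finite horizon when the equilibrium is unstable. Bounds for all time require stability or spectral conditions, together with a limit on the nonlinearity [4,8,9]. Shifting the expansion point gives short-time guarantees for unstable systems [10]. Novikau and Joseph [11] describe how the radius of convergence shrinks at an unstable equilibrium, and treat chaos by switching between local expansions. Zhu et al. [12] resum the expansion by a conformal map, with a convergence condition derived for the logistic equation and numerical tests on reaction–diffusion models.

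Global series of another kind go back to Poincaré [13], who mapped a strip of complex times onto a disc. Wild's sum [14] is a related expansion in powers of $1-e^{-t}$. Both influenced the construction below. Conformal changes of time, however, give up the modal form and depend on the width of the strip in which the solution is analytic.

The Genesio system [15] is

$$\dot x=y,\qquad \dot y=z,\qquad \dot z=-cx-by-az+x^2,\tag{1}$$

with $a,b,c>0$ and $ab<c$. Chaos is observed at $(a,b,c)=(1.2,2.92,6)$. Ramezanpour et al. [16] applied the modal series to (1) and asserted that it converges uniformly to the exact solution. Their argument establishes this only for initial states in a neighbourhood of the origin that depends on the time interval.

In this study we show that the unrestricted assertion is false, and we construct a modal series for which it is true on every compact interval of existence. Section 2 gives the construction for general systems. Section 3 presents the accelerated recursion and an algorithm. Section 4 applies both to (1), proves the divergence of the original series, and gives lower bounds. Section 5 concludes.

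## 2. MODAL SERIES

Consider the system

$$\dot X=G(X)=AX+F(X),\qquad X(0)=X_0,\tag{2}$$

where $F(0)=0$ and $DF(0)=0$. Replace $X_0$ by $\varepsilon X_0$ and expand the solution as $\sum_{m\ge1}\varepsilon^mX_m(t)$. Then $X_1=e^{At}X_0$, and for $m\ge2$,

$$\dot X_m=AX_m+[\varepsilon^m]\,F\Big(\sum_{j<m}\varepsilon^jX_j\Big),\qquad X_m(0)=0.\tag{3}$$

Here $[\varepsilon^m]$ denotes the coefficient of $\varepsilon^m$. The modal series of [3,16] is $\sum X_m$, written there in the eigenbasis of $A$.

Fix a norm on $\mathbb C^N$ and constants $\sigma\ge0$ and $B,\beta>0$ with the following properties.

**Hypothesis (H).** We have $\|e^{At}\|\le e^{\sigma t}$ for $t\ge0$. The solution of (2) exists on $[0,T]$ and satisfies $\|X(t)\|\le B$. The field $G$ is holomorphic near the ball $\|Z\|\le9B$, and $\|D^2G(Z)\|\le2\beta$ on that ball.

If $G$ is polynomial or entire, such constants exist whenever the solution exists on $[0,T]$.

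For a constant $\kappa>0$, we enlarge (2) by one scalar variable:

$$\dot U=G(U)+\kappa(w-1)U,\qquad \dot w=\kappa w(w-1),\qquad U(0)=X_0,\quad w(0)=1.\tag{4}$$

The solution is $w\equiv1$, $U=X$, so the trajectory is unchanged. The modal series is different, because both initial values are now multiplied by $\varepsilon$. Applying (3) to (4) gives

$$w_m=e^{-\kappa t}(1-e^{-\kappa t})^{m-1},\qquad U_1=e^{(A-\kappa I)t}X_0,\tag{5a}$$

$$\dot U_m=(A-\kappa I)U_m+\kappa\sum_{j=1}^{m-1}w_jU_{m-j}+[\varepsilon^m]\,F\Big(\sum_{j<m}\varepsilon^jU_j\Big),\tag{5b}$$

with $U_m(0)=0$ for $m\ge2$. These are again linear time-invariant ODEs forced by earlier terms. Each $U_m$ is an exponential polynomial in $t$ and has degree at most $m$ in $X_0$.

**Proposition 2.1.** *Assume (H) and let $\kappa\ge\sigma+10\beta B$. Then $X=\sum_{m\ge1}U_m$, absolutely and uniformly on $[0,T]$. For $0\le t\le T$,*

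$$\|U_m(t)\|\le9B\left(1-\tfrac12e^{-\kappa t}\right)^m,\qquad
\Big\|X(t)-\sum_{m=1}^MU_m(t)\Big\|\le18B\,e^{\kappa t}\exp\left(-\tfrac12Me^{-\kappa t}\right).\tag{6}$$

*In particular, if $\|X(t)\|\le B$ for all $t\ge0$, one series represents the solution for all $t\ge0$.*

**Proof.** Hypothesis (H) passes to shorter intervals, so it suffices to prove (6) at $t=T$. Put $r=(1-\frac12e^{-\kappa T})^{-1}>1$. We show that for complex $|\varepsilon|\le r$, the solution of the equations in (4) with initial value $(\varepsilon X_0,\varepsilon)$ exists on $[0,T]$ and satisfies $\|U\|\le9B$. This is clear for $\varepsilon=0$ and $\varepsilon=1$, so we exclude these values.

Let $p=1/\varepsilon-1$. Then $w(s)=(1+pe^{\kappa s})^{-1}$, and for $0\le s\le T$,

$$|1+pe^{\kappa s}|=e^{\kappa s}\left|\varepsilon^{-1}-(1-e^{-\kappa s})\right|\ge1-\tfrac12e^{\kappa(s-T)}\ge\tfrac12 .$$

Define $s_*\in\mathbb R$ by $|p|=e^{-\kappa s_*}$. Since $1-w=pe^{\kappa s}w$, we obtain

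$$|w|\le2,\qquad |1-w|\le2e^{\kappa(s-s_*)},\qquad |w|\le3e^{-\kappa(s-s_*)}.\tag{7}$$

Thus $w$ is a switch that passes from $1$ to $0$ near the time $s_*$.

The function $Y=U/w$ satisfies

$$\dot Y=AY+\Phi(w,Y),\qquad Y(0)=X_0,\qquad \Phi(w,Y):=F(wY)/w .\tag{8}$$

Whenever $wY$, $wZ$ and $Z$ lie in the ball of radius $9B$,

$$\|\Phi(w,Y)-\Phi(w,Z)\|\le\beta|w|\,(\|Y\|+\|Z\|)\,\|Y-Z\|,\tag{9}$$

$$\|\Phi(w,Z)-F(Z)\|\le\beta\,|1-w|\,\|Z\|^2.\tag{10}$$

Inequality (9) follows by integrating the bound $\|DF(Z)\|\le2\beta\|Z\|$ along a segment. Inequality (10) follows from $\partial_w\Phi(w,Z)=\int_0^1\tau\,D^2F(\tau wZ)[Z,Z]\,d\tau$.

*Before the switch.* Suppose $s_*>0$, let $s\le\min(s_*,T)$, and put $e(s)=\|Y(s)-X(s)\|$. As long as $e(s)\le B$, we have $\|U\|\le4B$, and (7)–(10) give

$$e(s)\le\int_0^se^{\sigma(s-u)}\left(6\beta B\,e(u)+2\beta B^2e^{\kappa(u-s_*)}\right)du .$$

By Gronwall's inequality,

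$$e(s)\le\frac{2\beta B^2}{\kappa-\sigma-6\beta B}\,e^{\kappa(s-s_*)}\le\frac B2 .$$

The threshold $B$ is therefore never reached. The solution exists throughout this stage, with $\|Y\|\le3B/2$.

*After the switch.* Let $s_0=\max(s_*,0)$ and suppose $s_0<T$. Put $g(s)=e^{-\sigma(s-s_0)}\|Y(s)\|$ for $s\ge s_0$. As long as $g\le3B$, the last bound in (7) gives $\|U\|\le9B$. Then (9), with $Z=0$, gives

$$g(s)\le h(s):=\frac{3B}2+3\beta\int_{s_0}^se^{-(\kappa-\sigma)(u-s_0)}g(u)^2\,du .$$

Since $\dot h\le3\beta e^{-(\kappa-\sigma)(s-s_0)}h^2$, we find

$$\frac1{h(s)}\ge\frac2{3B}-\frac{3\beta}{\kappa-\sigma}\ge\frac{11}{30B}.$$

Hence $g\le30B/11<3B$, and the solution continues to $T$ with $\|U\|\le9B$.

By holomorphic dependence on initial data, $U(T,\varepsilon)$ is holomorphic and bounded by $9B$ in $|\varepsilon|<r$. Its Taylor coefficients are the $U_m(T)$, and $U(T,1)=X(T)$. Cauchy's estimate gives the first bound in (6), and summing the geometric tail gives the second. ∎

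**Remark 2.1.** In the language of [4–10], the ordinary Carleman linearization of (4) converges at every time along bounded trajectories, however strong the nonlinearity, once $\kappa$ is large enough. The matrix $A$ enters (6) only through $\sigma$. Resonances, fast oscillations and stiff decay do not affect the bound.

**Remark 2.2.** For entire $G$, the constants $B$ and $\beta$ need not be known. Take $\kappa=\sigma+\sqrt{\log M}$ in the truncation of order $M$. By (6), the error is then at most $\exp(-M^{1-o(1)})$ on every compact subinterval of the interval of existence.

## 3. APPROXIMATE SOLUTION

By (6), accuracy $\delta$ on $[0,T]$ is reached once $M\ge2e^{\kappa T}(\kappa T+\log(18B/\delta))$. Far fewer linear ODEs are needed if the switch is advanced by a fixed time at each step. Define

$$v_n(t)=1-(1-e^{-\kappa t})^{2^n},\qquad Y_0(t)=e^{At}X_0,$$

$$\dot Y_{n+1}=AY_{n+1}+\Phi(v_n,Y_n),\qquad Y_{n+1}(0)=X_0.\tag{11}$$

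The weights obey the Newton–Schulz recursion $v_{n+1}=v_n(2-v_n)$. They act like the time windows of waveform relaxation [17], but the interval is never subdivided. For polynomial $G$, each $Y_n$ is a single exponential polynomial on $[0,\infty)$.

**Proposition 3.1.** *Assume (H) and let $\kappa\ge\sigma+20\beta B$. Then for all $n\ge1$ and $0\le t\le T$,*

$$\|X(t)-Y_n(t)\|\le B\,e^{\kappa t}\,2^{-n}.\tag{12}$$

**Proof.** Let $t_n=n(\log2)/\kappa$. Bernoulli's inequality and the bound $e^{-u}\le1/u$ give

$$0<v_n(s)\le\min\left(1,e^{-\kappa(s-t_n)}\right),\qquad 1-v_n(s)\le\exp\left(-e^{\kappa(t_n-s)}\right)\le e^{\kappa(s-t_n)}.$$

We prove by induction that, for $s\in[0,T]$,

$$\|Y_n-X\|\le Be^{\kappa(s-t_n)}\ \text{ if } s\le t_n,\qquad \|Y_n\|\le3Be^{\sigma(s-t_n)}\ \text{ if } s\ge t_n.\tag{13}$$

Both bounds hold for $n=0$. Assume them for $n$. Then $\|v_nY_n\|\le3B$, so (9) and (10) apply to $E_n=\Phi(v_n,Y_n)-F(X)$. For $s\le t_n$ they give

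$$\|E_n(s)\|\le4\beta B^2e^{\kappa(s-t_n)}.\tag{14}$$

For $s\ge t_n$, inequality (9) gives

$$\|\Phi(v_n,Y_n)\|\le9\beta B^2e^{(2\sigma-\kappa)(s-t_n)}.\tag{15}$$

Since $\|F(X)\|\le\beta B^2$ and $\sigma\le\kappa$, it follows that $\|E_n(s)\|\le10\beta B^2e^{\kappa(s-t_n)}$ on all of $[0,T]$. Variation of constants yields

$$\|Y_{n+1}(s)-X(s)\|\le\frac{10\beta B^2}{\kappa-\sigma}\,e^{\kappa(s-t_n)}\le Be^{\kappa(s-t_{n+1})}.$$

This proves (12) and the first part of (13) for $n+1$. If $t_{n+1}\le T$, it also gives $\|Y_{n+1}(t_{n+1})\|\le2B$. For $s\ge t_{n+1}$, we use (15) and $e^{(2\sigma-\kappa)(t_{n+1}-t_n)}\le2$ to get

$$e^{-\sigma(s-t_{n+1})}\|Y_{n+1}(s)\|\le2B+\frac{18\beta B^2}{\kappa-\sigma}<3B .$$

This completes the induction. ∎

For quadratic $G$, the constant $\beta$ is independent of $B$, and $\Phi(v,Y)=vF(Y)$. The following algorithm then needs no prior bound on the trajectory. Its inputs are $T$ and a tolerance $0<\delta\le1$.

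**Algorithm:**

**Step 1.** Set $B=\max(1,\|X_0\|)$.

**Step 2.** Set $\kappa=\sigma+20\beta B$ and $n=\lceil\log_2(6Be^{2\kappa T}/\delta)\rceil$.

**Step 3.** Compute $Y_0,\dots,Y_{n+1}$ from (11), and the residual $\Delta=v_nF(Y_n)-F(Y_{n+1})$.

**Step 4.** Test whether $\|Y_{n+1}\|\le2B$ and $\|\Delta\|\le\beta B\delta e^{-\kappa T}$ on $[0,T]$. If either test fails, double $B$ and return to Step 2.

**Step 5.** Output $Y_{n+1}$.

**Proposition 3.2.** *For quadratic $G$, the algorithm stops if and only if $X$ exists on $[0,T]$. Its output then has error at most $\delta$ on $[0,T]$. Along a fixed bounded trajectory it solves $O(1+T+\log(1/\delta))$ linear ODEs.*

**Proof.** Suppose the tests succeed. We have $\dot Y_{n+1}=G(Y_{n+1})+\Delta$. As long as $\|X-Y_{n+1}\|\le B$, inequality (9) with $w=1$ and Gronwall's inequality give

$$\|X-Y_{n+1}\|\le\beta B\delta e^{-\kappa T}\,\frac{e^{(\sigma+5\beta B)T}}{\sigma+5\beta B}\le\frac\delta5<B .$$

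So $X$ exists on $[0,T]$ and the error bound holds.

Conversely, suppose $B\ge\max_{[0,T]}\|X\|$. Put $\nu=e^{\kappa T}2^{-n}$, so that $\nu\le\delta e^{-\kappa T}/(6B)<1$ and $T\le t_n$. By (12), $\|Y_{n+1}\|\le2B$. By (9), (12) and (14),

$$\|\Delta\|\le4\beta B^2\nu+\tfrac32\beta B^2\nu\le\beta B\delta e^{-\kappa T}.$$

Both tests therefore succeed. Along a bounded trajectory the number of doublings is bounded independently of $T$ and $\delta$, which gives the count. ∎

## 4. APPLICATION TO THE GENESIO SYSTEM

The characteristic polynomial of (1) is $\chi(s)=s^3+as^2+bs+c$. Since $\chi(-a)=c-ab>0$, it has a root $-\gamma<-a$. The other two roots have sum $\gamma-a>0$, and $\chi$ has no positive root. They therefore form a nonreal pair $\lambda,\bar\lambda$ with real part $\sigma=(\gamma-a)/2>0$.

Denote the three roots by $\lambda_j$. Write $X=\sum_j\xi_j(1,\lambda_j,\lambda_j^2)^{\mathsf T}$ and take $\|X\|=\sum_j|\xi_j|$. Then $\|e^{At}\|\le e^{\sigma t}$ and $|x|\le\|X\|$. Also $F(X)=x^2e_3$ with $e_3=(0,0,1)^{\mathsf T}$, so we may take

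$$\beta=\|e_3\|=\sum_j|\chi'(\lambda_j)|^{-1}.$$

Sections 2 and 3 thus apply to every solution of (1), on every compact interval of existence. The original series behaves very differently.

**Proposition 4.1.** *Let $V\in\mathbb R^3$ with $\|V\|=1$. Put $k=2$ if $V$ is parallel to $(1,-\gamma,\gamma^2)^{\mathsf T}$, and $k=1$ otherwise. For $X_0=\alpha V$ with $\alpha>0$, let $T_\alpha=(k/\sigma)\log(1/\alpha)$. There are $C,\theta>0$, depending only on $a,b,c,V$, such that the modal series (3) of system (1) has the following properties.*

*(i) If $T_\alpha\ge C$, it converges uniformly to the solution on $[0,T_\alpha-C]$.*

*(ii) For every $t\ge0$, the set of times in $[t,\infty)$ at which it converges has Lebesgue measure at most $Ce^{-\theta(t-T_\alpha)}$.*

**Proof.** Let $X_m$ be the terms for $X_0=V$, with first components $x_m$. The terms for $\alpha V$ are $\alpha^mX_m$. All constants below are independent of $t$, $m$ and $\alpha$.

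*Upper bound.* We claim that $\|X_m(t)\|\le K_me^{m\sigma t/k}$, where $K_1=1$ and $K_m=(2\beta/\sigma)\sum_{j=1}^{m-1}K_jK_{m-j}$. This is clear for $m=1$. For $m\ge2$ we use

$$X_m(t)=\int_0^te^{A(t-s)}e_3\sum_{j=1}^{m-1}x_j(s)x_{m-j}(s)\,ds .$$

If $m>k$, the claim follows by induction, because $m\sigma/k-\sigma\ge\sigma/2$. If $m=k=2$, it follows from $|x_1|\le1$. The Catalan bound gives $K_m\le(8\beta/\sigma)^{m-1}$, so

$$\|X_m(t)\|\le(8\beta/\sigma)^{m-1}e^{m\sigma t/k}.\tag{16}$$

Let $0<r_0\le\sigma/(16\beta)$ and $\rho=r_0e^{-\sigma t/k}$. For $|\varepsilon|\le\rho$, the series $\sum\varepsilon^mX_m$ converges absolutely and uniformly on $[0,t]$. Its sum solves the integral form of (1) and has norm at most $2r_0$. This proves (i).

*Rescaling.* Fix $r_0$ so small that every solution with complex initial value of norm at most $2r_0$ is holomorphic, with norm at most $1$, for complex times $|\zeta|\le10$. Define the entire functions $f_m(\zeta)=\rho^mx_m(t+\zeta)$. Cauchy's estimate in $\varepsilon$ and equation (3) give

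$$|f_m(\zeta)|\le1\quad(|\zeta|\le10),\qquad \chi(\partial_\zeta)f_m=\sum_{j=1}^{m-1}f_jf_{m-j}.\tag{17}$$

Write $|f|_I$ for the maximum of $|f|$ on $I=[0,1]$. There is $d_0>0$ such that

$$|f_k|_I\ge d_0\quad\text{for all } t\ge0.\tag{18}$$

To see this, note that $x_k(s)=\operatorname{Re}(qe^{\lambda s})+O(1)$ for $s\ge0$, with $q\ne0$. For $k=1$ this follows from the definition of $k$. For $k=2$ it holds because the Laplace transform of $x_2$ is $x_1(0)^2/((s+2\gamma)\chi(s))$, with $x_1(0)\neq0$. Since $\lambda$ is not real, $|\operatorname{Re}(qe^{i\phi}e^{\lambda\zeta})|_I$ has a positive minimum over $\phi$. This gives (18) for large $t$. For bounded $t$ it follows by continuity, because the analytic function $x_k$ vanishes on no interval.

*A lower bound for infinitely many terms.* The Taylor polynomial $P$ of $f_m$ of degree $n\ge1$ at $0$ satisfies $|f_m-P|\le5^{-n}$ on $|\zeta|\le2$. Apply Markov's inequality $|P'|_I\le2n^2|P|_I$ [18] to $P$ and its derivatives, and Cauchy's estimate to $f_m-P$. This gives

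$$|\chi(\partial_\zeta)f_m|_I\le C_1n^6\left(|f_m|_I+5^{-n}\right).\tag{19}$$

Suppose that $R\ge\max(3,2/d_0)$ and $\sum_m|f_m|_IR^m<\infty$. Put $f=\sum_m\varepsilon^mf_m$, and let $\mu(r)$ be the maximum of $|f|$ over $\zeta\in I$ and $|\varepsilon|\le r$. By (18), $\mu(R/2)\ge d_0R/2\ge1$.

Let $R/2\le r<r'\le R$, and take $n=\lceil m\log R\rceil$ in (19). Both $|f_m|_I$ and $5^{-n}$ are at most $\mu(r')r'^{-m}$. By (17), $f^2=\sum_m\varepsilon^m\chi(\partial_\zeta)f_m$, and therefore

$$\mu(r)^2\le C_2(\log R)^6\mu(r')\sum_mm^6(r/r')^m\le C_3(\log R)^6\Big(\frac R{r'-r}\Big)^7\mu(r').$$

We iterate this inequality, as in the classical proofs of the theorems of Landau and Schottky. With $\mu_j=\mu(R(1-2^{-j-1}))$, it gives $\mu_j^2\le C_4(\log R)^62^{7j}\mu_{j+1}$. Since $\mu_j\le\mu(R)<\infty$, repeated square roots yield

$$d_0R/2\le\mu_0\le2^7C_4(\log R)^6 .$$

This is impossible for $R$ above a bound independent of $t$. Consequently there is $L>1$, independent of $t$, such that $|f_m|_I\ge L^{-m}$ for infinitely many $m$.

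*The measure estimate.* We use the minimum modulus theorem [19, Ch. I, Theorem 11]. Let $g$ be holomorphic on $|\zeta|\le2e$, with $g(0)=1$ and $|g|\le Q$, and let $0<\eta\le3e/2$. Then $|g|\ge Q^{-H}$ on $|\zeta|\le1$ outside discs whose radii sum to at most $4\eta$, where $H=2+\log(3e/(2\eta))$.

For each $m$ found above, choose $\zeta_m\in I$ with $|f_m(\zeta_m)|\ge L^{-m}$. By (17), the theorem applies to $f_m(\zeta_m+\zeta)/f_m(\zeta_m)$ with $Q=L^m$. Hence $|f_m|\ge L^{-m(1+H)}$ on $I$ outside a set $S_m$ of measure at most $8\eta$. Choose

$$\eta=\tfrac32e^4(\rho/\alpha)^{1/\log L},$$

so that $L^{-(1+H)}=\rho/\alpha$. If $\eta\le3e/2$, we get $|\alpha^mx_m(t+\zeta)|\ge1$ on $I\setminus S_m$. If the series converges at $t+\zeta$, then $\zeta$ must lie in all but finitely many of the sets $S_m$. By Fatou's lemma, the convergence times in $[t,t+1]$ have measure at most $8\eta$. If $\eta>3e/2$, this bound is trivial.

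Finally, $\rho/\alpha=r_0e^{-\sigma(t-T_\alpha)/k}$. Summing over consecutive unit intervals proves (ii), with $\theta=\sigma/(k\log L)$. ∎

Thus the original series fails for every nonzero initial state, including the one used in [16]. We next show that the dependence on $T$ in Sections 2 and 3 is of the right type. The underlying principle, that instability forces an exponential cost, is familiar from quantum simulation [8,20].

**Proposition 4.2.** *Let $V$ be as above with $k=1$. Suppose the solutions of (1) starting at $\alpha V$, $|\alpha|\le\alpha_0$, satisfy $\|X(t)\|\le B$ for all $t\ge0$, where $\alpha_0>0$. There are $\delta_0,d_1>0$ such that the following holds for all large $T$. If $P(t,\alpha)$ is a polynomial of degree at most $M$ in $\alpha$, and $|P(t,\alpha)-x(t;\alpha V)|\le\delta_0$ on $[0,T]\times[-\alpha_0,\alpha_0]$, then $M\ge d_1e^{\sigma T}$.*

**Proof.** By (18), there is $t\in[T-1,T]$ with $|x_1(t)|\ge d_2e^{\sigma t}$, where $d_2>0$ is fixed. Take $\alpha=he^{-\sigma t}$ with $h>0$ small and fixed. By (16),

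$$|x(t;\alpha V)|\ge d_2h-16\beta h^2/\sigma\ge d_2h/2 .$$

Put $\delta_0=d_2h/6$. Since $x(t;0)=0$, we have $|P(t,\alpha)-P(t,0)|\ge\delta_0$. Bernstein's inequality [18] gives $|\partial_\alpha P|\le2M(B+\delta_0)/\alpha_0$ on $[-\alpha_0/2,\alpha_0/2]$. For large $T$ it follows that $\delta_0\le2M(B+\delta_0)he^{-\sigma t}/\alpha_0$, which proves the claim. ∎

**Remark 4.1.** Consider any sequence of $n$ linear ODEs, each forced by a quadratic expression in the earlier solutions. Suppose the coefficients are independent of $X_0$ and the initial values are affine in $X_0$. The output then has degree at most $2^n$ in $X_0$, so Proposition 4.2 forces $n\ge\sigma T/\log2-O(1)$. The exponential order in (6) and the linear count in (12) are therefore both necessary, apart from the gap between $\kappa$ and $\sigma$.

**Remark 4.2.** The boundedness assumption of Proposition 4.2 holds when $c-ab>0$ is small. At $c=ab$ we have $\chi(s)=(s+a)(s^2+\omega^2)$ with $\omega=\sqrt b$. The cubic coefficient of the Hopf normal form [21] has real part

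$$\operatorname{Re}\frac{4/\chi(0)+2/\chi(2i\omega)}{\chi'(i\omega)}=-\frac{a^2+8b}{ab(a^2+b)(a^2+4b)}<0 .$$

The origin is then asymptotically stable, and a small sublevel set of a smooth strict Lyapunov function remains a trapping region for nearby $c$. At $(1.2,2.92,6)$, boundedness of the chaotic orbits is a numerical observation that we do not prove. Neither Proposition 4.1 nor the convergence results on compact intervals depend on it.

Table 1 compares the three representations.

Table 1. Proved behaviour along a nonzero bounded trajectory of (1)

| Method | Times of convergence | Linear ODEs sufficient for accuracy $\delta$ on $[0,T]$ |
|---|---|---|
| Original series (3) | A set of finite measure | No convergence on $[0,T]$ for large $T$ |
| Enlarged series (5) | All $t\ge0$ | $O\big(e^{\kappa T}(1+T+\log(1/\delta))\big)$ |
| Recursion (11) | All $t\ge0$ | $O(1+T+\log(1/\delta))$ |

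## 5. CONCLUSIONS

The original modal series of the Genesio system is valid only up to a time that is logarithmic in the inverse amplitude of the initial state. One additional logistic variable removes this barrier for every polynomial or entire system of the form (2), while each term still solves a linear time-invariant ODE. The accelerated recursion halves its error bound at every step, and its number of steps grows linearly with the time horizon, which is the optimal order.

These counts refer to linear ODEs. The closed-form expressions grow rapidly in length, and no advantage in arithmetic cost over numerical integrators is claimed. The smallest admissible value of $\kappa$ remains open.
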